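# Stochastic Covering with Limited Adaptivity and Arbitrary Weights

Claude

*Autonomous unpublished manuscript*

## Abstract

In stochastic submodular cover, one probes independent random items until a monotone submodular function reaches a target value $Q$. For integer-valued functions, $O(\log Q)$ rounds of adaptivity are known to give an $O(\log Q)$-approximation. Once the function has weights, however, $Q$ is exponential in the size of the input. Both bounds are then polynomial, and the known guarantee is no better for fully adaptive algorithms.

We show that the weights do not matter. Let $f=\sum_j w_jf_j$, where the $w_j$ are arbitrary positive reals and the $f_j$ are integer-valued monotone submodular functions whose ranges sum to $N$. Weighted coverage, facility location and sums of weighted matroid ranks have this form with polynomial $N$. We give a polynomial-time algorithm that probes $O(\log N)$ batches at total cost $O(\log N)\cdot B$. Against any adaptive policy of expected cost $B$, with probability $0.99$ it collects at least as much value as that policy *on the same realization*. With $r\le\log N$ batches, the overhead is $\tilde O(N^{1/r})$, which is nearly tight. This yields an asymptotically optimal $O(\log N)$-approximation for reaching any quota.

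We also give an $O(\log d)$-approximation for stochastic covering integer programs with $d$ constraints, and a logarithmic approximation for stochastic capacitated network design with a uniform requirement. Both use logarithmically many batches in expectation. In contrast, under the Exponential Time Hypothesis, connecting just two terminals is hard to approximate within an almost polynomial factor.

## 1 Introduction

A sensor may fail, a survey may reach an unpredictable audience, and a supplier may deliver only part of an order. In each case we pay for an item before seeing what it contributes, and we continue until some requirement is met. The best policy chooses each item after seeing all earlier outcomes. This is slow when outcomes take time to observe, so one would like to probe a few large batches instead.

Agarwal, Assadi and Khanna [AAK19] asked how much is lost by doing so. For covering an integer-valued submodular function of range $Q$, they showed that $r$ rounds lose a factor of $\tilde\Theta(Q^{1/r})$. Ghuge, Gupta and Nagarajan [GGN21] sharpened the upper bound to $O(Q^{1/r}\log Q)$. A logarithmic number of rounds therefore suffices when the function counts something, such as covered elements.

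Applications usually weigh things instead. One may need to reach a quota of population, of revenue, or of capacity in each of several resources. Scaling $L$-bit weights to integers gives $\log Q\approx L$, so the number of rounds and the ratio both become polynomial in the input size. Full adaptivity does not remove the problem, since the guarantee for adaptive greedy is also $1+\ln Q$ [HKP21]. For that algorithm the loss is real. Take $n$ elements of weights $4^{-1},\dots,4^{-n}$, singleton sets of cost $1/2$, and one set of cost $1$ containing everything. Greedy pays $n/2$ while the optimum pays $1$. In this example one could discard the weights, but for a general quota they determine which sets are feasible.

This leads to the question we study: *is the cost of limited adaptivity governed by the numbers in a covering problem, or only by its combinatorial size?* We prove that for a broad class of problems only the size matters.

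### 1.1 Problem Statement

There are $m$ independent *items* $X_1,\dots,X_m$ taking values in a finite ground set $E$. Probing item $i$ costs $c_i>0$ and reveals $X_i$. Each item can be used once. For $A\subseteq[m]$, write $X_A=\{X_i:i\in A\}$ and $c(A)=\sum_{i\in A}c_i$.

- An **adaptive policy** probes items one at a time and may be randomized. We write $O$ for the random set of items it probes.
- An **$r$-batch algorithm** chooses, in each of $r$ rounds, a set of items based on the outcomes of earlier rounds. It pays for the whole set.

The latter is the set framework of [AAK19, GGN21], in which the probes of a round can be made in parallel.

A *weighted submodular function of size $N$* is a function
$$f=\sum_{j=1}^n w_jf_j,\qquad w_1\ge\dots\ge w_n>0,$$
where each $f_j:2^E\to\mathbb Z_{\ge0}$ is monotone submodular with $f_j(\emptyset)=0$, and $N\ge\max\{2,n,\sum_jf_j(E)\}$. We are given the weights, value oracles for the $f_j$, and the ability to sample the items.

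**Example 1.1.** The following classes have this form.

- Integer-valued functions of range $Q\ge2$ have $n=1$ and $N=Q$.
- For weighted coverage, $N$ is the number of elements.
- A facility location function $\sum_u\max_{e\in S}v_{u,e}$ is a weighted sum of indicators, one for each client $u$ and value level.
- A weighted matroid rank function is a weighted sum of at most $|E|$ rank functions, one for each weight level, so $N\le|E|^2$ suffices.

Sizes add when functions are added.

In a *covering problem*, the probed items must satisfy a monotone requirement, such as a quota $f(X_A)\ge b$. As usual, probing all items is assumed to satisfy it. We write $\mathrm{OPT}$ for the least expected cost of an adaptive policy that always satisfies the requirement.

A fixed number of batches cannot in general guarantee feasibility cheaply [AAK19, GGN21]. We therefore give two kinds of guarantee: a fixed number of batches with a small failure probability, and feasibility with probability one using a small *expected* number of batches. The term "$\alpha$-approximation" always refers to the second kind, with expected cost at most $\alpha\cdot\mathrm{OPT}$.

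### 1.2 Our Contributions

Our main result says that a few batches, given a somewhat larger budget, match every adaptive policy with no loss in value.

> **Result 1 (Main Result).** Let $f$ be a weighted submodular function of size $N$ and let $B>0$. There is a polynomial-time algorithm that uses $O(\log N)$ batches and cost $O(\log N)\cdot B$, such that for every adaptive policy of expected cost at most $B$,
> $$\Pr\big[f(\text{algorithm's items})\ge f(\text{policy's items})\big]\ge0.99 .$$
> With $r$ batches the same holds at cost $O(r^2N^{1/r}\log(2mr))\cdot B$. Consequently, reaching a quota on $f$ admits an $O(\log N)$-approximation with $O(\log N)$ batches in expectation.

The domination guarantee needs no knowledge of the quota or of the competing policy. The ratio $O(\log N)$ is asymptotically optimal unless $\mathrm{NP}\subseteq\mathrm{BPP}$, because set cover is a special case [DS14]. The factor $N^{1/r}$ is necessary regardless of running time (Proposition 7.1). To our knowledge, no polylogarithmic ratio was previously known for this class, even with full adaptivity.

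Next we consider many constraints. In a *stochastic covering integer program*, the items are random vectors in $\mathbb R^d_{\ge0}$, and the probed items must sum to at least a given vector $b$.

> **Result 2.** Stochastic covering integer programs admit an $O(\log 2d)$-approximation with $O(\log 2d)$ batches in expectation. With $r\le\log 2d$ batches, cost $O(d^{1/r}\log 2d)\cdot\mathrm{OPT}$ suffices for success probability $0.99$. Systems of $d$ quotas on weighted submodular functions of size $N$ admit an $O(\log^4N\log 2d)$-approximation with $O(\log^2N\log 2d)$ batches in expectation.

Goemans and Vondrák [GV06] obtained the ratio $O(\log d)$ when every item can be reused without limit. Result 2 obtains it when each item can be used once. The earlier bounds we know for this case are $O(d)$, by treating one constraint at a time [JLLS20], and bounds that depend on the numbers. We do not know whether $O(\log(Nd))$ is possible for general systems of quotas.

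Together, the two results give a logarithmic approximation for making a network with random capacities $b$-connected (Corollary 6.2). That problem has exponentially many constraints, but this does not extend to all cut-covering problems.

> **Result 3.** Under the randomized Exponential Time Hypothesis, stochastic $s$–$t$ connectivity testing on graphs with $M$ edges has no polynomial-time $M^{1/(\log\log M)^{c}}$-approximation, for some constant $c$. This holds for undirected graphs with unit costs and all edge probabilities $1/2$.

The same proof applies to shortest paths in the price-of-information model, where Singla [Sin18] asked for an approximation guarantee. It rules out every polylogarithmic ratio under the same hypothesis.

### 1.3 Related Work

Wolsey [Wol82] analyzed greedy for deterministic submodular cover. Fully adaptive algorithms for the stochastic problem appear in [GK11, INZ16, DHK16, HKP21], and algorithms with few rounds in [GV06, AAK19, EKM21, GGN21]. The logarithmic guarantees in these works depend on the range of the function. For $n=1$, Result 1 recovers the bound of $O(\log Q)$ in $O(\log Q)$ batches from [GGN21]. We do not address the permutation model of those papers, in which a round may stop midway.

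The closest work concerns a single *additive* function. Jiang, Li, Liu and Singla [JLLS20] gave a non-adaptive constant-factor approximation for stochastic knapsack cover by finding a critical scale at which to truncate rewards. Ghuge, Gupta and Nagarajan [GGN22] showed that one batch of cost $O(\eta^{-1}\log\eta^{-1})\cdot B$ collects as much additive reward as any policy of cost at most $B$, with probability $1-\eta$. We take from these papers the idea of locating a boundary between "rich" and "poor" scales, and the terms from [GGN22]. For submodular functions one such boundary is not enough, since a single batch must lose a factor of $\Omega(N)$. Our main contribution is a way to move the boundary over several rounds.

Comparing a policy with an independent copy of the realization is a standard device [GNS17, AAK19]. Our way of tolerating errors is in the spirit of noisy search [FRPU94]. Section 6 adapts the knapsack-cover inequalities of [CFLP00, KY05], and its use of cut counting follows [CCKK15]. Multiple quotas in the deterministic setting are studied in [CIQVZ22]. Exact $s$–$t$ connectivity testing was known to be hard [Fu+17, Guo+24].

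### 1.4 Organization

Sections 2 and 3 contain preliminaries and an overview. Section 4 develops the batch selection primitive. Section 5 proves Result 1 and the last part of Result 2. Section 6 treats covering integer programs, and Section 7 gives the lower bounds.

## 2 Preliminaries

Write $g(T\mid S)=g(S\cup T)-g(S)$.

**Fact 2.1.** Let $g$ be monotone submodular. Then $g(T\mid S)$ is non-increasing in $S$ and subadditive in $T$, and
$$g(T\mid S)\le g(T\mid U)+g(U\mid S)\quad\text{for all }S,T,U.$$
For $\ell\ge0$, the function $\min\{g(\cdot\mid S),\ell\}$ is monotone submodular.

**Fact 2.2.** For any adaptive policy, the event $\{i\in O\}$ is independent of $X_i$.

Indeed, this event is determined by the other items and the policy's coins.

**Residual instances.** Condition on the history of an algorithm. The unprobed items remain independent with their original distributions. Any fixed policy becomes a policy on the unprobed items once the known outcomes are substituted, and its cost does not increase. We often use the maximal inequality: a nonnegative martingale of mean $\mu$ ever exceeds $a$ with probability at most $\mu/a$.

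**Sampling.** Our algorithms estimate polynomially many expectations of $[0,1]$-valued variables, and some distribution functions, to inverse-polynomial additive accuracy. By standard concentration bounds, all estimates are accurate except with probability $\zeta$, at the price of a factor $O(\log(1/\zeta))$ in time. We analyze the version of each algorithm in which an inaccurate estimate is replaced by the exact value. It coincides with the real algorithm with probability at least $1-\zeta$. The cost bounds hold whether or not the estimates are accurate.

## 3 Technical Overview

Earlier algorithms repeatedly shrink the remaining deficit by a constant factor. With widely spread weights this handles one scale at a time, and there may be polynomially many scales.

We instead compare our set directly with the set of the competing policy. At a given scale, there are two ways to be safe. The scale may be *exhausted*, meaning that the policy has nothing left there that we lack. Or we may have *overtaken* the policy at that scale, in which case lighter scales no longer matter. We express this with a chain of submodular tests $g_1,\dots,g_n$, each of range at most $N$, in which $g_k$ caps all weights at $w_k$.

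Suppose the policy's remaining contribution to the current test is at most $V$. Our primitive labels each test in one of two ways:

- *Rich:* a cheap batch gains $V$, and so overtakes the policy.
- *Poor:* a cheap batch reduces every policy's remaining contribution to $\varepsilon V$.

Labels are computed by simulation, without probing. Somewhere along the chain, a poor test is followed by a rich one, and we buy only these two batches. The rich batch lets us abandon the lighter scales. The poor batch reduces $V$ on all scales that remain. So $V$ falls geometrically however many scales there are.

Each step fails with some probability, and a union bound would lose additional logarithmic factors. To obtain $O(\log N)$, we never abandon a scale completely. We keep a distribution over tests and move most, but not all, of its mass. This tolerates a constant fraction of failed rounds.

Covering integer programs need a different argument, since we want progress on every constraint at once. We use knapsack-cover inequalities in which the residual demand is replaced by a quantile of its distribution. These hold for the probing probabilities of any adaptive policy.

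## 4 The Batch Selection Algorithm

**Theorem 1.** Let $\psi$ be monotone submodular with $\psi(\emptyset)=0$. Let $V,B>0$ and $\varepsilon,\delta\in(0,1/2]$. Without probing, an algorithm $\mathrm{Select}$ computes a set $A\subseteq[m]$ and one of two labels:

- **rich**, in which case $\Pr[\psi(X_A)\ge V]\ge1-\delta$;
- **poor**, in which case every adaptive policy satisfies
$$\Pr[\psi(X_O\mid X_A)\ge\varepsilon V]\le\delta\,(1+\mathbb E\,c(O)/B).$$

The algorithm has two variants.

(a) The first has $c(A)=O\big(\frac{\log(m/\delta)}{\varepsilon\delta}\big)B$ and runs in time polynomial in $m$ and $\log(1/\delta)$.

(b) The second has $c(A)=O\big(\frac{\log(1/\delta)}{\varepsilon^2\delta^3}\big)B$ and runs in time polynomial in $m$, $1/\varepsilon$ and $1/\delta$.

### 4.1 Greedy Blocks

Let $\phi$ be monotone submodular with values in $[0,1]$, and put $F(A)=\mathbb E\,\phi(X_A)$.

> **$\mathrm{Block}(I,\phi,\lambda)$**, for $I\subseteq[m]$ and $\lambda>0$.
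> 1. Set $A\leftarrow\{i\in I:c_i\le1/(\lambda m)\}$.
> 2. Estimate $F(i\mid A)$ to within $1/(3m)$ for each $i\in I\setminus A$. If some estimate is at least $2\lambda c_i/3$, add that item to $A$ and repeat this step. Stop if the cost would exceed $4/\lambda$.

**Claim 4.1.** The output satisfies $c(A)\le4/\lambda$, and $F(i\mid A)\le\lambda c_i$ for all $i\in I\setminus A$.

*Proof.* Step 1 costs at most $1/\lambda$. In Step 2 the error for item $i$ is below $\lambda c_i/3$. Each added item therefore raises $F$ by at least $\lambda c_i/3$, so these items cost at most $3/\lambda$ in total. The cost limit is thus never triggered, and at termination the stated inequality holds. ∎

This bounds the value of a fixed item. A policy, however, may look at outcomes inside the block and then choose its items accordingly. Several disjoint blocks defeat such a policy.

**Lemma 4.2.** Given $I$, $\phi$, $B$ and $\gamma\in(0,1]$, one can compute $A\subseteq I$ with $c(A)=O(B/\gamma^2)$ such that every adaptive policy satisfies
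$$\mathbb E\,\phi(X_{O\cap I}\mid X_A)\le\gamma\,(1+\mathbb E\,c(O)/B).$$

*Proof.* Let $t=\lceil1/\gamma\rceil$. For $s=1,\dots,t$, let $A_s=\mathrm{Block}(I\setminus A_{<s},\phi,\gamma/B)$, where $A_{<s}$ is the union of the earlier blocks. Let $A$ be the union of all $t$ blocks. The cost bound follows from Claim 4.1.

Put $O'=(O\cap I)\setminus A$, and let $Y$ be an independent copy of $X$. For every $s$, Fact 2.1 gives
$$\phi(X_{O\cap I}\mid X_A)\le\phi(X_{O'}\mid X_{A_{<s}})\le\phi(X_{O'}\mid Y_{A_s})+\phi(Y_{A_s}\mid X_{A_{<s}}).$$
By Fact 2.2 and Claim 4.1, the first term on the right has expectation at most
$$\sum_{i\in I\setminus A}\Pr[i\in O]\,F(i\mid A_s)\le\gamma\,\mathbb E\,c(O)/B .$$
The blocks are disjoint, so the second term has the same distribution as $\phi(X_{A_s}\mid X_{A_{<s}})$. These quantities sum to at most $1$ over $s$. Averaging over $s$ proves the lemma. ∎

### 4.2 Proof of Theorem 1

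Let $\phi=\min\{\psi/(2V),1\}$. For all $S,T\subseteq E$,
$$\psi(S)<V\quad\Longrightarrow\quad\min\{\psi(T\mid S),V\}\le2V\,\phi(T\mid S).\tag{1}$$
Both variants construct disjoint sets $A_1,A_2,\dots$ and output their union $A$. Put $p_s=\Pr[\psi(X_{A_s})\ge V]$.

**Variant (a).** Let $t=\lceil4\ln(m/\delta)\rceil$ and $\lambda=\varepsilon\delta/(8B)$. Construct $2t$ blocks for $\phi$ and $\lambda$, each from the items not in earlier blocks. Their total cost is at most $8t/\lambda$.

Estimate each $p_s$ to within $1/8$. Call a block *high* if its estimate is at least $3/8$, and *low* otherwise. If at least $t$ blocks are high, output "rich". Each high block independently has value at least $V$ with probability at least $1/4$, so the failure probability is at most $(3/4)^t\le\delta$.

Otherwise output "poor". There are now at least $t$ low blocks, each with $p_s\le1/2$. Fix $i\notin A$ and a low block $A_s$. By Claim 4.1 and Markov's inequality, with probability at least $1/4$ over $X_{A_s}$ we have both
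$$\psi(X_{A_s})<V\quad\text{and}\quad\mathbb E_{X_i}\phi(X_i\mid X_{A_s})\le4\lambda c_i.$$
These events are independent for different blocks. Except with probability $m(3/4)^t\le\delta$, every $i\notin A$ has such a block. In that case (1) and submodularity give
$$\mathbb E_{X_i}\min\{\psi(X_i\mid X_A),V\}\le8V\lambda c_i\qquad\text{for all }i\notin A.$$
Condition on such an outcome of the items in $A$. By subadditivity and Fact 2.2, the conditional expectation of $\min\{\psi(X_O\mid X_A),V\}$ is at most $8V\lambda$ times the conditional expectation of $c(O)$. Markov's inequality and averaging give
$$\Pr[\psi(X_O\mid X_A)\ge\varepsilon V]\le\delta+8\lambda\,\mathbb E\,c(O)/\varepsilon=\delta\,(1+\mathbb E\,c(O)/B).$$

**Variant (b).** Let $J=\lceil(4/\delta)\ln(1/\delta)\rceil$. For $s=1,\dots,J$, obtain $A_s$ from Lemma 4.2 with $I_s=[m]\setminus A_{<s}$ and $\gamma=\varepsilon\delta/4$. The total cost is $O(JB/\gamma^2)$.

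Estimate each $p_s$ to within $\delta/8$. If all estimates are at least $3\delta/8$, output "rich". The failure probability is at most $(1-\delta/4)^J\le\delta$.

Otherwise output "poor", and fix $s$ with $p_s\le\delta/2$. Since $O\setminus I_s\subseteq A$, we have $\psi(X_O\mid X_A)\le\psi(X_{O\cap I_s}\mid X_{A_s})$. If the latter is at least $\varepsilon V$ and $\psi(X_{A_s})<V$, then (1) gives $\phi(X_{O\cap I_s}\mid X_{A_s})\ge\varepsilon/2$. Hence
$$\Pr[\psi(X_O\mid X_A)\ge\varepsilon V]\le\frac\delta2+\frac{2\gamma}{\varepsilon}\Big(1+\frac{\mathbb E\,c(O)}B\Big)\le\delta\Big(1+\frac{\mathbb E\,c(O)}B\Big).\qquad∎$$

## 5 Algorithms for Weighted Stochastic Submodular Cover

**Theorem 2.** Let $f$ be a weighted submodular function of size $N$, and let $B>0$ and $\eta\in(0,1/2]$. There is an $r$-batch algorithm whose realized set $R$ satisfies
$$\Pr[f(R)\ge f(X_O)]\ge1-\eta$$
for every adaptive policy with $\mathbb E\,c(O)\le B$. Its cost is always at most

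(a) $O\big(r^2N^{1/r}\eta^{-1}\log(mr/\eta)\big)\cdot B$, for any $r\ge1$; or

(b) $O\big(\eta^{-3}\log(1/\eta)\log N\big)\cdot B$, for $r=2\lceil\log_2N\rceil$.

The running time is polynomial in $m$, $n$, $r$, $1/\eta$ and the bit length of the weights and costs.

### 5.1 A Chain of Tests

Let $g_0=0$, and for $k\in[n]$ let
$$g_k=\sum_{j=1}^n\min\{1,w_j/w_k\}\,f_j .$$
Each $g_k$ is monotone submodular. Every coefficient is non-decreasing in $k$ and at most $1$, so
$$g_{k-1}(T\mid S)\le g_k(T\mid S)\le N.\tag{2}$$
The following lemma is the only place where integrality is used.

**Lemma 5.1.** If $f(R)<f(S)$, there is $\kappa\in[n]$ such that $g_\kappa(S\mid R)\ge1$, and $g_k(R)<g_k(S)$ for all $1\le k\le\kappa$.

*Proof.* Let $\Delta_j=f_j(S)-f_j(R)$, and let $\kappa$ be the least index with $\Delta_\kappa\ne0$. For $1\le k\le\kappa$,
$$g_k(S)-g_k(R)=\sum_{j\ge\kappa}\frac{w_j}{w_k}\Delta_j=\frac{f(S)-f(R)}{w_k}>0 .$$
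Since $f_j(S\mid R)\ge\max\{\Delta_j,0\}$, we also have
$$g_\kappa(S\mid R)\ge\sum_{j\ge\kappa}\frac{w_j}{w_\kappa}\max\{\Delta_j,0\}.$$
If $\Delta_\kappa\ge1$, the first term is at least $1$. Otherwise $\Delta_\kappa\le-1$. As $\sum_{j\ge\kappa}(w_j/w_\kappa)\Delta_j>0$, the positive terms then sum to more than $1$. ∎

### 5.2 The $r$-Batch Algorithm

The two parts of Theorem 2 use the corresponding variants of $\mathrm{Select}$, with these parameters:

| | $\rho$ | $\varepsilon$ | $\delta$ |
|---|---|---|---|
| (a) | $(2N)^{-1/r}$ | $\rho/2$ | $\eta/(6r)$ |
| (b) | $1/2$ | $1/8$ | $\eta/84$ |

> **$\mathrm{Overtake}(f,B)$.** Let $R_0=\emptyset$, and let $p^0$ be the distribution on $\{0,\dots,n\}$ concentrated at $n$. For $t=0,\dots,r-1$:
> 1. Set $V_t=N\rho^t$. For $0\le j\le n$, define
> $$\psi^t_j(T)=\sum_k p^t_k\;g_{\min\{k,j\}}(T\mid R_t).$$
> 2. For each $j\in[n]$, run $\mathrm{Select}$ on the unprobed items with $\psi^t_j$ and $V_t$, obtaining a label and a set $A_j$. Label $0$ poor and $n+1$ rich, with $A_0=A_{n+1}=\emptyset$.
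> 3. Choose $j_t$ such that $j_t$ is poor and $j_t+1$ is rich. Probe $A_{j_t}\cup A_{j_t+1}$, and add the outcomes to $R_t$ to form $R_{t+1}$.
> 4. Let $p^{t+1}$ be the law of the following index: draw $k\sim p^t$, keep it with probability $\varepsilon$, and otherwise replace it by $\min\{k,j_t\}$.
>
> Return $R_r$.

Fix a policy, run on the same realization. Its remaining contribution to the current mixture of tests is
$$U_t=\sum_kp^t_k\,g_k(X_O\mid R_t).$$
By (2), $U_0\le N=V_0$. Call round $t$ *good* if both of the following hold, and *bad* otherwise:

- **(G1)** $\psi^t_{j_t}(X_O\mid R_{t+1})<\varepsilon V_t$.
- **(G2)** $j_t=n$, or $\psi^t_{j_t+1}(R_{t+1})\ge V_t$.

The next lemma is deterministic. It uses only Step 4 and the inclusions $R_t\subseteq R_{t+1}$.

**Lemma 5.2.** Suppose that no round is bad under parameters (a), or that fewer than $r/14$ rounds are bad under parameters (b). Then $f(R_r)\ge f(X_O)$.

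*Proof.* By Step 4,
$$U_{t+1}=\varepsilon\sum_kp^t_k\,g_k(X_O\mid R_{t+1})+(1-\varepsilon)\,\psi^t_{j_t}(X_O\mid R_{t+1}).$$
Submodularity, (2) and (G1) therefore give
$$U_{t+1}\le U_t\ \text{ in every round},\qquad U_{t+1}\le\varepsilon(U_t+V_t)\ \text{ in a good round}.\tag{3}$$

Suppose that $f(R_r)<f(X_O)$, and take $\kappa$ from Lemma 5.1 for $R=R_r$ and $S=X_O$. Let $q_t=\sum_{k\ge\kappa}p^t_k$. Then $q_0=1$. Moreover, $q_{t+1}=q_t$ if $j_t\ge\kappa$, and $q_{t+1}=\varepsilon q_t$ otherwise. By Lemma 5.1 and (2),
$$U_r\ge q_r.\tag{4}$$

We claim that
$$\text{if round $t$ is good and }U_t\le V_t,\text{ then }q_{t+1}=q_t.\tag{5}$$
Otherwise $j_t+1\le\kappa$. For $k\ge1$, put $k'=\min\{k,j_t+1\}$, so that $1\le k'\le\kappa$. Lemma 5.1 and (2) give
$$g_{k'}(R_{t+1}\mid R_t)\le g_{k'}(R_r)-g_{k'}(R_t)<g_{k'}(X_O)-g_{k'}(R_t)\le g_k(X_O\mid R_t).$$
Average over $k\sim p^t$. The index $k=0$ contributes zero to both sides, and it does not carry all the mass because $q_t>0$. We obtain $\psi^t_{j_t+1}(R_{t+1})<U_t\le V_t$. This contradicts (G2), since $j_t<n$, and proves (5).

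*Parameters (a).* All rounds are good and $2\varepsilon=\rho$, so (3) gives $U_t\le V_t$ for all $t$ by induction. Then (5) gives $q_r=1$, while $U_r\le V_r=1/2$. This contradicts (4).

*Parameters (b).* Let $u$ be the number of bad rounds. Let $L_t$ be the least nonnegative integer with $U_t\le2^{L_t}V_t$, so $L_0=0$. By (3), a bad round has $L_{t+1}\le L_t+1$. In a good round,
$$U_{t+1}\le\tfrac14\,2^{L_t}V_t=2^{L_t-1}V_{t+1},$$
so $L_{t+1}\le\max\{0,L_t-1\}$. Hence $L_r\le u$, and at most $u$ good rounds have $L_t>0$. By (5), $q_t$ decreases in at most $2u$ rounds. Now (4) yields
$$8^{-2u}\le q_r\le U_r\le2^uN2^{-r}.$$
Thus $r-7u\le\log_2N$. This is impossible when $u<r/14$ and $r=2\lceil\log_2N\rceil$. ∎

*Proof of Theorem 2.* Each round pays for two outputs of $\mathrm{Select}$, so Theorem 1 gives the cost bounds.

Condition on the history before round $t$, and apply Theorem 1 to the residual instance. Condition (G2) fails with probability at most $\delta$. Condition (G1) fails with probability at most $\delta(1+\mathbb E[c(O)\mid\text{history}]/B)$. Probing the union of the two sets can only help either condition. Averaging over histories, each round is bad with probability at most $3\delta$.

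Under parameters (a), some round is bad with probability at most $3\delta r=\eta/2$. Under parameters (b), Markov's inequality shows that at least $r/14$ rounds are bad with probability at most $42\delta=\eta/2$. Allow another $\eta/2$ for sampling errors, and apply Lemma 5.2. ∎

### 5.3 Always Reaching the Quota

We now remove both the budget and the failure probability. Some care is needed, because a failed attempt may be correlated with the optimal policy being expensive.

**Lemma 5.3.** Consider a covering problem whose requirement can be tested in polynomial time. Suppose that a polynomial-time algorithm $\mathcal A(B)$ has the following properties on every residual instance:

- It uses at most $r$ batches and has expected cost at most $\beta B$.
- It succeeds with probability at least $3/4$ whenever some policy whose cost never exceeds $B$ succeeds with probability at least $0.99$.

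Then there is an $O(\beta)$-approximation with at most $2r$ batches in expectation. It runs in expected polynomial time.

*Proof.* Let $c_{\min}=\min_ic_i$. The candidate budgets are $c_{\min},2c_{\min},4c_{\min},\dots$, up to the first one that is at least $c([m])$.

While the requirement is unmet, make the following *attempt*. By simulation, estimate the success probability of $\mathcal A(B)$ on the residual instance to within $1/12$, for every candidate $B$. Run $\mathcal A$ with the least candidate whose estimate is at least $2/3$, or with the largest candidate if there is none. Use enough samples that the estimates are all accurate except with probability $c_{\min}/(8c([m]))$.

The largest candidate succeeds with probability at least $3/4$. Hence every attempt succeeds with conditional probability at least $\frac78\cdot\frac7{12}>\frac12$. This proves the bound on batches.

Let $Z$ be the cost of the optimal policy on the true realization, and let $\mathcal H_t$ be the history before attempt $t$. Let $z_t$ be the least $z$ with $\Pr[Z\le z\mid\mathcal H_t]\ge0.99$. If any attempt is made, the empty set is infeasible, so $z_t\ge c_{\min}$.

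The optimal policy, stopped before its cost exceeds $z_t$, succeeds with conditional probability at least $0.99$. With accurate estimates, the chosen budget $B_t$ is therefore at most $2z_t$. Accounting for inaccurate estimates, $\mathbb E[B_t\mid\mathcal H_t]\le3z_t$.

Fix $z>0$. If $z_t>z$, then $\Pr[Z>z\mid\mathcal H_t]>0.01$. By the maximal inequality, this ever happens with probability at most $100\Pr[Z>z]$. From the first such attempt onward, at most two attempts are made in expectation. Thus
$$\mathbb E\,\big|\{t:\text{attempt $t$ is made and }z_t>z\}\big|\le200\Pr[Z>z].$$
Integrating over $z$ shows that the sum of $z_t$ over all attempts has expectation at most $200\,\mathrm{OPT}$. The expected cost is at most $600\beta\cdot\mathrm{OPT}$. ∎

The residual function $f(\cdot\mid R)=\sum_jw_jf_j(\cdot\mid R)$ again has size $N$. Applying Lemma 5.3 to Theorem 2(b) with $\eta=1/5$ completes the proof of Result 1.

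**Corollary 5.4.** Reaching a quota on a weighted submodular function of size $N$ admits an $O(\log N)$-approximation with $O(\log N)$ batches in expectation.

### 5.4 Several Quotas

**Theorem 3.** Reaching $d$ quotas, each on a weighted submodular function of size $N$, admits an $O(\log^4N\log2d)$-approximation with $O(\log^2N\log2d)$ batches in expectation.

*Proof.* We construct the algorithm required by Lemma 5.3. Fix a policy whose cost never exceeds $B$ and which succeeds with probability at least $0.99$.

The algorithm works in phases. Let $\mathcal L$ be the set of unmet quotas at the start of a phase. For each $a\in\mathcal L$, run a copy of $\mathrm{Overtake}$ on its residual function, with parameters (b). The copies share all probes, and Steps 2 and 3 are replaced by a joint binary search.

In round $t$, each copy starts with $\mathrm{lo}=0$ and $\mathrm{hi}=n+1$, for its own number $n$ of components. Repeat the following $h=\lceil\log_2(N+1)\rceil$ times.

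1. Each copy $a$ with $\mathrm{hi}-\mathrm{lo}>1$ takes the midpoint $j$ and defines $\phi_a=\min\{\psi^t_j/(2V_t),1\}$, using its own $\psi^t_j$. The other copies put $\phi_a=0$.
2. Apply Lemma 4.2 to the set $I$ of unprobed items and the average of the $\phi_a$ over $\mathcal L$, with $\gamma=1/(896h)$. Probe the resulting set $A$.
3. Each searching copy sets $\mathrm{hi}=j$ if $\psi^t_j(X_A)\ge V_t$, and $\mathrm{lo}=j$ otherwise.

Each copy then takes $j_t=\mathrm{lo}$, so (G2) always holds. If (G1) fails for copy $a$, then (1) shows that $\phi_a(X_{O\cap I}\mid X_A)\ge\varepsilon/2=1/16$ in one of the $h$ steps. By Lemma 4.2 and Markov's inequality, a uniformly random copy has a bad round $t$ with probability at most $h\cdot16\cdot2\gamma=1/28$. It therefore has at least $r/14$ bad rounds with probability at most $1/2$. By Lemma 5.2, in expectation at least half of the copies match the policy.

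Suppose that the policy's conditional failure probability at the start of the phase is at most $0.1$. Then the expected number of unmet quotas after the phase is at most $0.6|\mathcal L|$. By the maximal inequality, this supposition holds in all phases with probability at least $0.9$. So $O(\log2d)$ phases meet all quotas with probability at least $3/4$. Each phase uses $O(\log^2N)$ batches, each of cost $O(\log^2N)\cdot B$. Lemma 5.3 completes the proof. ∎

## 6 Algorithms for Stochastic Covering Integer Programs

Here each $X_i\in\mathbb R^d_{\ge0}$ has an explicitly given finite distribution. The requirement is $\sum_{i\in A}X_{ia}\ge b_a$ for every $a\in[d]$. The coordinates of an item may be arbitrarily correlated.

**Theorem 4.** Stochastic covering integer programs admit the following polynomial-time algorithms.

(a) Given $r\ge1$, $\eta\in(0,1/2]$ and $B\ge\mathrm{OPT}$, an $r$-batch algorithm that succeeds with probability at least $1-\eta$ and has expected cost
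$$O\big(\eta^{-1}(d/\eta)^{1/r}(r+\log(d/\eta))\big)\cdot B.$$

(b) An $O(\log2d)$-approximation with $O(\log2d)$ batches in expectation.

The main step is a single batch that satisfies each constraint with good probability.

**Lemma 6.1.** Let $B'>0$, $\delta\in(0,1/2]$ and $K=8(1+\ln(1/\delta))/\delta$. One can compute a random batch of expected cost at most $2KB'$ with the following property. If some policy has expected cost at most $B'$ and fails with probability at most $\delta/4$, then each constraint remains violated with probability at most $2\delta$.

*Proof.* For $H\subseteq[m]$, let $D_{a,H}=b_a-\sum_{i\in H}X_{ia}$. For every $a$, $H$ and $y>0$ with $\Pr[D_{a,H}\ge y]\ge\delta/2$, consider the inequality
$$\sum_{i\notin H}x_i\;\mathbb E\min\{X_{ia}/y,1\}\ge\delta/4.\tag{6}$$

The probabilities $x^*_i=\Pr[i\in O]$ satisfy all these inequalities. Indeed, with probability at least $\delta/4$, the policy succeeds and $D_{a,H}\ge y$. On that event, $\sum_{i\in O\setminus H}\min\{X_{ia}/y,1\}\ge1$. Taking expectations and using Fact 2.2 gives (6).

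Let $\mathcal P$ consist of the vectors $x\in[0,2]^m$ that satisfy $\sum_ic_ix_i\le2B'$ and all inequalities (6). It contains the cube $x^*+[0,\sigma]^m$, where $\sigma=\min\{1,B'/c([m])\}$.

Run the ellipsoid method with the following oracle. Given $x$, first check the box and cost constraints. Then put $H=\{i:x_i\ge1/K\}$. For each $a$, use an empirical $(1-3\delta/4)$-quantile to find $y_a$ with
$$\Pr[D_{a,H}\ge y_a]\ge\delta/2,\qquad\Pr[D_{a,H}>y_a]\le\delta .$$
If some $y_a>0$ gives a violated inequality (6), return that inequality. Otherwise accept $x$.

Every returned inequality is valid for $\mathcal P$, which contains a cube of side $\sigma$. So some point is accepted within $\mathrm{poly}(m,\log(1/\sigma))$ iterations. If the hypothesis of the lemma is false and no point is accepted in that time, output the empty batch.

Given an accepted $x$, probe $H$, and probe each $i\notin H$ independently with probability $Kx_i$. The expected cost is at most $2KB'$.

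Fix $a$. With probability at least $1-\delta$, we have $D_{a,H}\le y_a$. If $y_a\le0$, this already satisfies the constraint. Otherwise, for $i\notin H$, define
$$Z_i=\mathbf 1[i\text{ is probed}]\cdot\min\{X_{ia}/y_a,1\}.$$
These variables are independent and lie in $[0,1]$. By (6), their means sum to $\mu\ge K\delta/4$. Since $e^{-z}\le1-z/2$ on $[0,1]$,
$$\Pr\Big[\sum_iZ_i<1\Big]\le e\prod_i\mathbb E\,e^{-Z_i}\le e^{1-\mu/2}\le\delta.$$
When $\sum_iZ_i\ge1$, the probed items outside $H$ contribute at least $y_a$. A union bound finishes the proof. ∎

*Proof of Theorem 4.* Apply Lemma 6.1 in each of $r$ rounds to the residual instance.

For (a), take $B'=4B/\eta$ and $2\delta=(\eta/(4d))^{1/r}$. By the maximal inequality, the conditional expected cost of the optimal policy stays at most $B'$, except with probability $\eta/4$. The probability that it stays so and a given constraint survives all rounds is at most $(2\delta)^r=\eta/(4d)$. Take a union bound over constraints and allow $\eta/2$ for sampling errors. The expected cost is at most $2rKB'$, which is the stated bound.

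For (b), take $B'=B$, $\delta=1/4$ and $r=\lceil\log_2d\rceil+5$. Consider a policy whose cost never exceeds $B$ and which fails with probability at most $0.01$. Its conditional failure probability stays at most $1/16$, except with probability $0.16$. The algorithm thus fails with probability at most $0.16+1/32+0.01<1/4$, including sampling errors. Apply Lemma 5.3. ∎

**Corollary 6.2.** Let the $m\ge2$ edges of an undirected graph have probing costs and independent, explicitly given random capacities. Probing edges until every cut has capacity at least $b$ admits an $O(\log m)$-approximation with $O(\log m)$ batches in expectation.

*Proof.* Let $\nu\le m+1$ be the number of vertices and let $\tau=\lfloor m/2\rfloor$. Replace a probed edge of capacity $x$ by $\lfloor2m\min\{x,b\}/b\rfloor$ parallel edges. Let $f$ be the rank of the resulting multigraph in the union of $\tau$ graphic matroids. This is an efficiently computable, integer-valued, monotone submodular function of range at most $m^2$.

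A feasible set gives an $m$-edge-connected multigraph. Every $2\tau$-edge-connected multigraph has $\tau$ edge-disjoint spanning trees [NW61], so feasibility implies $f=\tau(\nu-1)$. Corollary 5.4 therefore reaches this value at expected cost $O(\log m)\cdot\mathrm{OPT}$.

Every cut now has capacity at least $\tau b/(2m)\ge b/6$. The cuts still violated are thus within a factor $6$ of the minimum cut. For fixed $\alpha$, there are $\nu^{O(\alpha)}$ cuts within a factor $\alpha$ of the minimum, and they can be listed in polynomial time [KS96, NNI97]. What remains is a covering integer program with $d=m^{O(1)}$, whose optimum averages at most $\mathrm{OPT}$ over the history. Apply Theorem 4(b). ∎

## 7 Lower Bounds

### 7.1 The Number of Batches

For completeness, we give a version of the lower bound of [AAK19] for the batch model, using a simplified form of their instance. It applies to both Theorem 2 and Theorem 4.

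**Proposition 7.1.** For all $r\ge1$ and $D\ge2$, there is a stochastic set cover instance with $N=D^r$ elements, unit costs and $\mathrm{OPT}\le r+1$, on which every $r$-batch algorithm with success probability at least $1/2$ has expected cost at least $N^{1/r}/2$.

*Proof.* The elements are the leaves of a complete $D$-ary tree of depth $r$. Each leaf has an item covering only that leaf. Each internal node has an item that picks a uniformly random child and covers all leaves below the node except those below that child.

The random choices define a root-to-leaf path $v_1,\dots,v_{r+1}$. The items on this path cover everything, so $\mathrm{OPT}\le r+1$. The leaf $v_{r+1}$ is covered only by its own item.

Call batch $t$ *lucky* if it contains an item from the subtree of $v_{t+1}$. A successful run has a lucky batch. If no batch before $t$ is lucky, then $v_t$ has not been probed. Given the history and $v_1,\dots,v_t$, the node $v_{t+1}$ is then a uniformly random child of $v_t$. So batch $t$ is the first lucky one with probability at most its expected size divided by $D$. Summing over $t$ proves the proposition. ∎

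### 7.2 Covering All $s$–$t$ Cuts

In *stochastic $s$–$t$ connectivity testing*, edges are present independently. One probes until the probed edges contain an $s$–$t$ path of present edges or an $s$–$t$ cut of absent edges. A polynomial-time approximation must choose each probe in polynomial time.

**Theorem 5.** Assume that 3SAT has no randomized subexponential-time algorithm. There is a constant $c$ such that this problem has no polynomial-time $M^{1/(\log\log M)^c}$-approximation on undirected graphs with $M$ edges, even with unit costs and all probabilities $1/2$.

We use a theorem of Manurangsi [Man17]. In this section, $n$ denotes the number of vertices of a graph $G$. For some constant $c_0$, put $\gamma=n^{-1/(\log\log n)^{c_0}}$. Under the stated assumption, no randomized polynomial-time algorithm, given $G$ and $k$, distinguishes the following cases:

- **Yes:** $G$ contains a $k$-clique.
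- **No:** every $k$ vertices of $G$ span at most $\gamma\binom k2$ edges.

We may assume that $G$ has an edge and that $\gamma k^2\ge1$, since otherwise the cases are easy to distinguish.

**The instance.** Let $P\in[k,2k)$ be a power of two. A *link* of probability $2^{-a}$ is a path of $a$ edges with new interior vertices. It is present if all its edges are present. A *gadget* has a left cloud and a right cloud of $P$ vertices for each vertex of $G$, with these links:

- A *terminal link* of probability $1/P$ joins $s$ to each left vertex, and another joins each right vertex to $t$.
- For each ordered pair $(u,v)$ of adjacent vertices of $G$, a *middle link* of probability $1/P^2$ joins each vertex in the left cloud of $u$ to each vertex in the right cloud of $v$.

The instance consists of $n^3$ gadgets that share only $s$ and $t$. It has $M=n^{\Theta(1)}$ edges.

**Claim 7.2.** In the Yes case, $\mathrm{OPT}=O(k^2)$.

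*Proof.* Testing a link edge by edge takes at most two probes in expectation. In one gadget, test all terminal links of the $2k$ clouds belonging to the clique. Each cloud independently has a present terminal link with probability at least $1-1/e$. Choose the endpoint of one such link from each successful cloud, and test all middle links between the chosen vertices. This costs $O(k^2)$ in expectation.

With constant probability, each side has at least $k/2$ chosen vertices. We then test $\Omega(k^2)$ middle links, and one of them is present with constant probability. Repeat over the gadgets until a path is found, and probe everything if all gadgets fail. The expected cost is $O(k^2)+Me^{-\Omega(n^3)}$. ∎

Let $L=\gamma^{-1/5}$ and $T=Lk^2$. Since $k\ge\gamma^{-1/2}$, we have $L^2/k=o(1)$ and $T<n^3$.

**Claim 7.3.** In the No case, every policy finishes within $T$ probes with probability at most $0.2+o(1)$.

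*Proof.* There are $n^3$ edge-disjoint $s$–$t$ paths, so the policy cannot exhibit a cut within $T$ probes. Reveal a whole link whenever any of its edges is probed. At most $T$ links are examined.

Let $Z$ be the set of cloud vertices whose terminal link has been found present. Let $Y$ be the set of endpoints of middle links found present. In expectation, at most $T/P\le Lk$ terminal links and $T/P^2\le L$ middle links are found present. Hence, with probability at least $0.8-o(1)$, the following hold throughout:
$$|Z|\le10Lk,\qquad|Y|\le20L,\qquad\text{each cloud has at most }\Lambda=\lceil10\log_2n\rceil\text{ vertices of }Z.$$
The last condition holds because each of the $2n^4$ clouds violates it with probability at most $1/\Lambda!$. Stop the process as soon as one of the three conditions fails.

Call a link *critical* if both of its endpoints lie in $\{s,t\}\cup Y\cup Z$ just before it is examined. The last link examined on any present $s$–$t$ path is critical. It therefore suffices to show that, before stopping, a critical link is found present with probability $o(1)$.

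A critical terminal link has an endpoint in $Y$, so there are at most $20L$ of them. At most $|Y|(|Y|+|Z|)=O(L^2k)$ critical middle links have an endpoint in $Y$. It remains to count middle links with both endpoints in $Z$.

Any $z\ge k$ vertices of $G$ span at most $\gamma z^2$ ordered adjacent pairs, by averaging over $k$-subsets. For $z<k$, the bound is $\min\{z^2,\gamma k^2\}\le\sqrt\gamma\,kz$. A gadget containing $z$ vertices of $Z$ thus has at most $\Lambda^2(\gamma z^2+\sqrt\gamma\,kz)$ such links. Summing over gadgets gives $O(\Lambda^2(\gamma L^2+\sqrt\gamma L)k^2)$.

Given the past, an examined terminal link is present with probability at most $1/k$, and a middle link with probability at most $1/k^2$. The expected number of present critical links is therefore
$$O\big(L/k+L^2/k+\Lambda^2(\gamma L^2+\sqrt\gamma L)\big)=o(1).\qquad∎$$

*Proof of Theorem 5.* Suppose that a policy has approximation ratio $o(L)$. Simulate it for $T$ probes on a sampled realization. In the Yes case it finishes with probability $1-o(1)$, by Claim 7.2 and Markov's inequality. In the No case it finishes with probability at most $0.2+o(1)$. This distinguishes the two cases. Finally, $M^{1/(\log\log M)^{c_0+1}}=o(L)$. ∎

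**Remark 7.4.** The proof gives the same hardness for two related problems. First, add an always-present $s$–$t$ edge of cost $M$ and require a present path. This is stochastic set cover whose elements are the $s$–$t$ cuts. Second, give present edges length $0$ and absent edges length $M$, and minimize probing cost plus the length of a probed path. This is the shortest path problem of [Sin18]. In both problems, Claim 7.2 still holds, and an objective value of at most $T$ requires finding a present path in the original graph.
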